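# A (Dimension + 1)-Secant Lemma for Smooth Subvarieties

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $X\subset\mathbb P^r$ be a smooth, irreducible, non-degenerate complex projective variety of dimension $n\ge 2$, degree $d$ and codimension $e=r-n$. A line is *$k$-secant* to $X$ if it lies in $X$ or meets $X$ in a scheme of length at least $k$. We write $S_k(X)$ for the union of the $k$-secant lines.

The dimension of $S_k(X)$ matters for the following conjecture on Castelnuovo–Mumford regularity, which fails for singular varieties [MP].

**Regularity conjecture** ([EG], [GLP]). $\operatorname{reg}(X)\le d-e+1$.

The standard approach projects $X$ to $\mathbb P^{n+1}$ from a general linear space, and its cost depends on the position of the points in the fibers. A fiber can contain $k$ collinear points only if $\dim S_k(X)\ge n+2$. Ran's (dimension + 2)-secant lemma [R2] excludes this for $k=n+2$. In codimension two the lemma is sharp: the $(n+1)$-secant lines to a complete intersection of two hypersurfaces of large degree fill $\mathbb P^{n+2}$.

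We show that for smooth varieties this extremal behaviour requires very small codimension, with a bound independent of $n$.

**Theorem.** *Suppose that the $(n+1)$-secant lines to $X$ sweep out a variety of dimension at least $n+2$. Then*

(i) $e\le 5$;

(ii) $e\le 4$ *if* $n\le 4$.

In other words, Ran's lemma holds with $n+1$ in place of $n+2$ for every smooth variety of codimension at least 6. The proof is in §3. It must use smoothness globally, because there are singular counterexamples in every dimension and every codimension $e\ge3$ (Example 4.2).

The theorem falls well short of the regularity conjecture. For $3\le n\le 14$ it lowers the bound of [CCG] by one (Corollary 4.1). We also do not know whether the constants 5 and 4 are optimal: the smooth examples known to us have $e=2$ or $(n,e)=(2,3)$.

Earlier work on the question runs as follows.

**0.1 Surfaces.** Pinkham's regularity bound [P] used the classical assertion that the three points over a triple point of a generic projection from $\mathbb P^5$ are not collinear. Greenberg found a gap in the classical proofs, and the assertion is in fact false; see [K, 0.2], which refers to Dobler's thesis, and [BE, Example 6.2]. By the theorem, the assertion is true for all smooth non-degenerate surfaces in $\mathbb P^r$, $r\ge 7$.

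**0.2 Threefolds.** In [R1], Ran asserted a bound on the family of 4-secant lines to a smooth threefold in $\mathbb P^r$, $r\ge 9$, and deduced the regularity conjecture in that range. Kwak discusses this claim in [K, 0.3] and notes that the method does not reach $\mathbb P^7$ or $\mathbb P^8$. The theorem gives $\dim S_4(X)\le 4$ for all $r\ge 8$.

**0.3 Higher dimensions.** Kwak [K] proved the conjecture up to errors 1 and 4 for $n=3$ and $n=4$. Chiantini, Chiarli and Greco [CCG] obtained the error $\binom{n-1}{2}$ in Mather's range $n\le 14$. Both papers allow for fibers with $n+1$ collinear points. We know of no earlier bound on the codimension of varieties with such fibers when $n\ge 4$.

**0.4 The method.** The local calculations of §2 belong to the classical theory of focal points and degenerate Gauss maps; see [AG] and [MT]. Similar families of lines arise from linearly degenerate systems of conservation laws [AF]. The calculations attach to a general secant line a configuration of $n+1$ normal vectors. The new part is §3, where smoothness imposes three restrictions on the linear dependences among these vectors. Two come from Zak's theorem on tangencies. The third, of Sylvester–Gallai type, comes from counting zeros and poles on a compact curve. Together they force the configuration to have rank at most three.

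## §1. Basic background

Write $\mathbb P^r=\mathbb P(V)$, the space of lines in $V$. For $x\in X$, let $\hat T_xX\subset V$ be the affine tangent space, of dimension $n+1$. The only outside result needed for the theorem is the following.

**Theorem 1.1 (Zak).** *Let $U\subsetneq V$ be a subspace of dimension $n+1+c$. Then $\{x\in X:\hat T_xX\subset U\}$ has dimension at most $c$.*

*Proof.* See [Z, Chapter I]. ∎

The next two statements are used only in §4.

**Theorem 1.2 (Mather).** *Let $n\le 14$ and let $\pi:X\to\mathbb P^{n+1}$ be a generic projection. The points whose fiber has length at least $k\geq 1$ form a set of dimension at most $n+1-k$. In particular, every fiber has length at most $n+1$.*

*Proof.* See [Ma] and [K, Theorem 1.4]. ∎

**Proposition 1.3 (Lazarsfeld, Greenberg).** *Let $\pi:X\to\mathbb P^{n+1}$ be a generic projection, and complete the coordinates of $\mathbb P^{n+1}$ by linear forms $x_1,\dots,x_{e-1}$. Suppose that $\pi_*\mathcal O_X$ is generated by $1$, the $x_\alpha$, the $x_\alpha x_\beta$, and further forms of degrees $b_1,\dots,b_s\ge 3$. Then*
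$$\operatorname{reg}(X)\le d-e+1+\sum_i(b_i-2).$$

*Proof.* This is [K, Proposition 2.3], following [L]. There the further forms involve only the $x_\alpha$, but the proof uses only their degrees. Indeed, the kernel $E$ of the resulting surjection onto $\pi_*\mathcal O_X$ is locally free, and $E^*$ is $(-2)$-regular. Hence
$$\operatorname{reg}(X)\le\operatorname{reg}(E)\le-c_1(E)-2(\operatorname{rank}E-1),$$
which is the stated number. ∎

We will use the following elementary fact twice.

**Lemma 1.4.** *Let $f$ be a holomorphic map from a disc to $V$, and let $U\subset V$ be a fixed subspace. If $f$ and $f'$ are everywhere linearly dependent modulo $U$, then $f''\in U+\langle f\rangle$ at a general point.*

*Proof.* The image of $f$ in $V/U$ is a scalar function times a constant vector. ∎

## §2. The configuration attached to a family of secant lines

Throughout §§2 and 3 we assume $\dim S_{n+1}(X)\ge n+2$, and we put $m=n+1\ge 3$.

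Choose an irreducible family of $m$-secant lines sweeping out a variety of dimension at least $n+2$. At a general point of the universal line, the map to $\mathbb P^r$ has rank at least $n+2$. A subvariety of the family with a suitable tangent space therefore gives an $m$-dimensional family sweeping out exactly $n+2$ dimensions. Its general member does not lie in $X$.

Passing to an étale cover of an open subset, we obtain a smooth irreducible variety $F$ of dimension $m$ and regular maps $a,b:F\to V$ with the following properties. The lines are the $\mathbb P(\ell)$, where $\ell=\langle a,b\rangle$, and
$$X\cap\mathbb P(\ell)=\sum_{i=1}^s k_i\,[p_i],\qquad p_i=a+t_ib,\qquad \sum_i k_i\ge m.$$
Here the $t_i$ are regular functions, no two of which agree at any point. We shrink $F$ whenever necessary, so that all the spans considered below have constant rank.

In local coordinates on $F$, put
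$$\Delta(t)=a\wedge b\wedge(\partial_1a+t\,\partial_1b)\wedge\dots\wedge(\partial_ma+t\,\partial_mb).$$
This is a polynomial of degree at most $m$ in $t$. Its components generate the ideal of $(n+2)$-minors of the differential of
$$\Psi:F\times\mathbb C\to\mathbb P^r,\qquad \Psi(y,t)=[a(y)+tb(y)].$$
We may thus assume that $\Delta$ is a nonzero polynomial at every point of $F$.

**Lemma 2.1.** *We have $s=m$ and $k_i=1$ for all $i$.*

*Proof.* Choose coordinates $z_1,\dots,z_r$ near $[p_i]$ in which $X$ is given by $z_{n+1}=\dots=z_r=0$. For $\alpha>n$, the function $z_\alpha\circ\Psi$ is divisible by $(t-t_i)^{k_i}$. The wedge product of the differentials of two such functions is divisible by $(t-t_i)^{2k_i-1}$.

Every $(n+2)$-minor of $d\Psi$ involves at least two indices $\alpha>n$. So $\Delta$ vanishes to order at least $2k_i-1$ at $t_i$, and
$$\sum(2k_i-1)\le m\le\sum k_i .$$
The lemma follows. ∎

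Put $I=\{1,\dots,m\}$. Since $\dim F>\dim X$, for each $i\in I$ we can choose a nowhere vanishing vector field $D_i$ along which $[p_i]:F\to X$ is constant. Put $u_i=D_ib$. From $D_ip_i\in\ell$ we get
$$D_ia+t\,D_ib\equiv(t-t_i)u_i,\qquad D_ip_k\equiv(t_k-t_i)u_i\pmod\ell. \tag{2.1}$$
Define
$$T=\langle a,b,u_1,\dots,u_m\rangle,\qquad T_i=\hat T_{[p_i]}X .$$

**Lemma 2.2.**

(a) *$T$ has rank $n+3$, and $D_1,\dots,D_m$ is a frame of the tangent bundle of $F$.*

(b) *The map $[p_i]:F\to X$ is a submersion, and $D_i$ spans the kernel of its differential.*

(c) *For $k\ne i$ we have $T=T_i\oplus\langle p_k,D_ip_k\rangle$.*

*Proof.* Fix a point of $F$. For general $t$ we have $\Delta(t)\neq0$, so the map $D\mapsto Da+t\,Db$ from the tangent space to $V/\ell$ is injective. Suppose $\sum c_iu_i\in\ell$. By (2.1), $\sum c_i(t-t_i)^{-1}D_i=0$ for general $t$. The $t_i$ are distinct, so all $c_i$ vanish. This proves (a).

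By (2.1), the $n+1$ vectors $p_i$ and $D_lp_i$ $(l\ne i)$ of $T_i$ are independent, so they form a basis. Together with $p_k$ and $D_ip_k$ they form a basis of $T$. This proves (b) and (c). ∎

We pass to second derivatives. Put $v_i=D_iu_i$, and let $\nu_i$ be the class of $v_i$ in $V/T$. Write $[D_i,D_j]=\sum_l c_{ij}^lD_l$.

**Lemma 2.3.** *Let $i,j,l$ be distinct indices.*

(a) *$D_ju_i\in T$. Consequently $D_iT\subset T+\langle v_i\rangle$ and $D_i^2p_j\equiv(t_j-t_i)v_i \pmod T$.*

(b) *$D_jv_i\in T+\langle v_i\rangle$.*

(c) *$c_{ij}^l\,\nu_l\in\langle\nu_i,\nu_j\rangle$.*

*Proof.* All first derivatives of sections of $\ell$ lie in $T$. Apply $[D_i,D_j]$ to $a+tb$, with $t$ constant. By (2.1),
$$(t-t_i)\,D_ju_i\equiv(t-t_j)\,D_iu_j\pmod T.$$
This holds for all $t$, and $t_i\ne t_j$, so (a) follows.

Part (b) follows from (a) and the identity $D_jv_i=D_i(D_ju_i)+[D_j,D_i]u_i$.

For (c), note that $[D_i,D_j]u_l\equiv c_{ij}^lv_l\pmod T$ by (a). On the other hand, $D_i(D_ju_l)-D_j(D_iu_l)$ lies in $T+\langle v_i,v_j\rangle$. ∎

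**Definition 2.4.** For $S\subset I$, let $\operatorname{rk}S$ be the dimension of the span of the $\nu_i$, $i\in S$, and put
$$P_S=T+\langle v_i:i\in S\rangle .$$
We call $S$ *closed* if it contains every $l$ for which $\nu_l$ lies in that span. We call $S$ *cyclic* if, for every $i\in S$, the vector $\nu_i$ lies in the span of the $\nu_j$ with $j\in S\setminus\{i\}$.

By our constant rank convention, these notions do not depend on the point of $F$. For example, the set $Z=\{i:\nu_i=0\}$ is closed and cyclic. The bundle $P_S$ has rank $n+3+\operatorname{rk}S$, and $P_S\ne V$ whenever $S\ne I$ is closed.

**Lemma 2.5.** *If $S$ is closed, the $D_i$ with $i\in S$ span an integrable distribution. If $S$ is also cyclic, the subspace $P_S\subset V$ is constant on each leaf.*

*Proof.* For $i,j\in S$ and $l\notin S$, Lemma 2.3(c) gives $c_{ij}^l=0$. This is integrability.

For the second assertion we must show that $D_jP_S\subset P_S$ for $j\in S$. By Lemma 2.3(a) and (b), only $D_jv_j$ needs checking. As $S$ is cyclic, $v_j$ is locally a holomorphic combination of a section of $T$ and the $v_i$ with $i\in S\setminus\{j\}$. Differentiating this expression gives $D_jv_j\in P_S$. ∎

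We call the leaves of this distribution *$S$-leaves*. They are always taken in a small analytic open subset of $F$.

## §3. The bound on the codimension

We first prove three restrictions on the configuration $\nu_1,\dots,\nu_m$. Each uses the smoothness of the whole of $X$.

**Proposition 3.1.** *If $S\ne I$ is closed, then $|S|\le\operatorname{rk}S+2$.*

*Proof.* Remove from $S$ every $i$ for which $\nu_i$ is not in the span of the other vectors indexed by $S$. The remaining set is closed and cyclic, and $|S|-\operatorname{rk}S$ is unchanged. So we may assume that $S$ is cyclic.

Choose $l\notin S$ and an $S$-leaf $G$. By Lemma 2.2(b), $[p_l](G)$ has dimension $|S|$. The tangent spaces to $X$ at its points lie in $P_S$, which is a constant proper subspace by Lemma 2.5. Theorem 1.1 gives the inequality. ∎

**Proposition 3.2.** *Let $S$ be nonempty, closed and cyclic, and let $l\notin S$. Then $S\cup\{l\}$ is not closed.*

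*Proof.* Suppose it is, and let $G$ be a small $(S\cup\{l\})$-leaf. Then $Y=[p_l](G)$ is a connected submanifold of $X$ of dimension $|S|$, and every $S$-leaf in $G$ maps onto an open subset of $Y$. Put
$$U=\sum_{y\in Y}\hat T_yX .$$
By the identity theorem, the sum is unchanged if $Y$ is replaced by a nonempty open subset. Lemma 2.5 then shows that the fixed space $U$ lies in $P_S$ at every point of $G$.

Choose $k\in S$ and restrict $p_k$ to an integral curve of $D_l$ in $G$. The vectors $p_k$ and $D_lp_k$ lie in $P_S$. The vector $D_l^2p_k$ does not, by Lemma 2.3(a). By Lemma 1.4, $p_k$ and $D_lp_k$ are independent modulo $U$ at some point. Hence
$$\dim U\le\operatorname{rank}P_S-2=n+1+\operatorname{rk}S .$$
Theorem 1.1 now gives $|S|\le\operatorname{rk}S$. This is impossible for a nonempty cyclic set. ∎

**Proposition 3.3.** *If $\nu_i$ and $\nu_k$ are independent, then $\{i,k\}$ is not closed.*

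*Proof.* Suppose that $\nu_1,\nu_2$ are independent and that $\{1,2\}$ is closed. By Lemma 2.5, the distribution $\langle D_1,D_2\rangle$ has local first integrals $y=(y_1,\dots,y_{n-1})$. Choose a function $x$ killed by $D_1$ but not by $D_2$, and a function $z$ killed by $D_2$ but not by $D_1$. Then $(x,z,y)$ are local coordinates, with $\partial_z$ proportional to $D_1$ and $\partial_x$ proportional to $D_2$.

Fix a general linear form $w$ on $V$, and put $f=p_1/w(p_1)$ and $g=p_2/w(p_2)$. Then $f$ and $T_1$ depend only on $(x,y)$, while $g$ and $T_2$ depend only on $(z,y)$. By Lemma 2.2(c),
$$T=T_1\oplus\langle g,g_z\rangle=T_2\oplus\langle f,f_x\rangle .$$
Hence $K=T_1\cap T_2$ has rank $n-1$, and
$$T_1=K\oplus\langle f,f_x\rangle,\qquad T_2=K\oplus\langle g,g_z\rangle,\qquad T=K\oplus\langle f,f_x,g,g_z\rangle. \tag{3.1}$$
By Lemma 2.3(a), the classes of $f_{xx}$ and $g_{zz}$ in $V/T$ are nonzero multiples of $\nu_2$ and $\nu_1$ respectively.

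*Step 1: $K$ depends only on $y$.* Let $\kappa$ be a section of $K$. Since $T_1$ does not depend on $z$, we can write
$$\kappa_z=\kappa_0+\alpha f+\beta f_x,\qquad \kappa_0\in K .$$
Let $U$ be the span of a frame of $T_2$ and its $z$-derivatives. It does not depend on $x$, and it lies in $T+\langle v_1\rangle$. Both $\kappa_z$ and $\kappa_0$ lie in $U$, so $\alpha f+\beta f_x\in U$.

Suppose $(\alpha,\beta)\ne(0,0)$ somewhere. Lemma 1.4, applied in the variable $x$, gives
$$f_{xx}\in U+\langle f\rangle\subset T+\langle v_1\rangle$$
at some point. This contradicts the independence of $\nu_1$ and $\nu_2$. So $K$ does not depend on $z$. By symmetry it does not depend on $x$.

*Step 2: a product formula.* Fix $y$, so that $K$ is a fixed vector space. By (3.1), the $K$-components of the derivatives $f_y$ and $g_y$ define isomorphisms
$$A(x):\mathbb C^{n-1}\to K,\qquad B(z):\mathbb C^{n-1}\to K,$$
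each depending only on the variable shown.

For $3\le j\le m$, write $[p_j]=[f+\lambda_jg]$, where $\lambda_j$ is a nonzero rational function on $F$. Put $\eta_j=dy(D_j)$. These $n-1$ vectors form a basis of $\mathbb C^{n-1}$. Since $[p_j]$ is constant along $D_j$, we have $D_jf+\lambda_jD_jg\in\ell$. Taking $K$-components gives $(A+\lambda_jB)\eta_j=0$. Therefore
$$\prod_{j=3}^m\lambda_j(x,z)=(-1)^{n-1}\,\frac{\det A(x)}{\det B(z)} . \tag{3.2}$$

*Step 3: a point where the tangent space is too large.* For each $x$, the disc $z\mapsto(x,z,y)$ is an open piece of an algebraic curve, namely a component of a fiber of $[p_1]:F\to X$. Let $\Gamma_x$ be the smooth projective model of this curve. The functions $g$ and $\lambda_j$ are meromorphic on $\Gamma_x$.

Fix $x_0$ and put $\mu=\prod_j\lambda_j(x_0,\cdot)$, a meromorphic function on $\Gamma_{x_0}$. Define the order of a vector function as the least order of its coordinates. Since $w(g)=1$ and $g$ is not constant, the orders of $g$ have negative sum. The orders of $\mu$ have sum zero. As $n\ge2$, there is a point $\tau_0\in\Gamma_{x_0}$ with
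$$\operatorname{ord}_{\tau_0}\mu+(n-1)\operatorname{ord}_{\tau_0}g<0. \tag{3.3}$$
Let $q\in X$ be the value of $[g]$ at $\tau_0$. The inclusion $K\subset\hat T_{[g]}X$ holds on a disc, hence on all of $\Gamma_{x_0}$. Thus $K\subset\hat T_qX$.

We claim that $f(x)\in\hat T_qX$ for every $x$ near $x_0$. Since $g$ does not depend on $x$, the map $[g]$ sends $\Gamma_x$ and $\Gamma_{x_0}$ onto the same curve $C\subset X$. Identifying the two discs by means of $z$ picks out a component of $\Gamma_x\times_C\Gamma_{x_0}$. Let $\Gamma$ be its normalization.

On $\Gamma$ the functions $\lambda_j=\lambda_j(x,\cdot)$ are meromorphic, and $[f(x)+\lambda_jg]\in X$. By (3.2), $\prod_j\lambda_j$ is a nonzero constant times $\mu$. Let $\tau\in\Gamma$ lie over $\tau_0$. Then (3.3) gives
$$\sum_{j=3}^m\operatorname{ord}_\tau(\lambda_jg)<0,$$
so $\lambda_jg$ has a pole at $\tau$ for some $j$.

As we approach $\tau$, the two distinct points $[g]$ and $[f(x)+\lambda_jg]$ of $X$ both tend to $q$. The line joining them always passes through $[f(x)]$. Since $X$ is smooth at $q$, a limit of such secant lines is tangent to $X$ at $q$. This proves the claim.

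It follows that $\hat T_qX$ contains $K$, $f$, $f_x$ and $f_{xx}$. By (3.1), and because $f_{xx}\notin T$, these span a space of dimension $n+2$. This contradicts $\dim\hat T_qX=n+1$. ∎

We next read off the codimension from the configuration. Put $\rho=\operatorname{rk}I$.

**Lemma 3.4.** *We have $e=\rho+2$.*

*Proof.* Call $i$ *free* if $\nu_i$ is not in the span of the other $\nu_j$. We show that no index is free.

Suppose that two indices $i$ and $k$ are free. If $Z\neq\emptyset$, then $Z\cup\{i\}$ is closed, contrary to Proposition 3.2. If $Z=\emptyset$, then $\{i,k\}$ is closed, contrary to Proposition 3.3.

Suppose that $i$ is the only free index. Then $S=I\setminus\{i\}$ is closed and cyclic. The map $[p_i]$ sends an $S$-leaf onto an open subset of $X$, and this subset lies in the constant proper subspace $\mathbb P(P_S)$. This contradicts non-degeneracy.

Hence $I$ is cyclic, and $P_I$ is constant by Lemma 2.5. Since $\mathbb P(P_I)$ contains an open subset of $X$, we have $P_I=V$. Thus $r+1=n+3+\rho$. ∎

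**Proof of the Theorem.** By Lemma 3.4, it suffices to show that $\rho\ge3$ implies $\rho=3$ and $m\ge6$. Assume $\rho\geq 3$. We will find six indices whose vectors span a space of dimension at most 3. By Proposition 3.1, the smallest closed set containing them must be $I$, and both assertions follow.

View the nonzero $\nu_i$ as points of $\mathbb P(V/T)$. Call such a point *simple* if it arises from exactly one index, and *multiple* otherwise. Three multiple points would supply the six indices, so we may assume there are at most two. Since $\rho\ge3$, there is then a simple point $\nu_l$ outside the span of the multiple points. The set $Z\cup\{l\}$ is closed, so $Z=\emptyset$ by Proposition 3.2.

Let $\xi$ be a multiple point. Its indices form a nonempty closed cyclic set. By Proposition 3.2, the line joining $\xi$ to $\nu_l$ contains a third point of the configuration. That point is simple, because $\nu_l$ is outside the span of the multiple points. So $\xi$ lies in the span of the simple points.

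The simple points therefore have rank $\rho\ge3$, and three of them form a triangle. By Proposition 3.3, each side of the triangle contains a third point of the configuration. These three points and the three vertices give the six indices. ∎

## §4. Castelnuovo regularity and examples

**Corollary 4.1.** *Assume that $e\ge6$, or that $e\ge5$ and $n\le4$. Then no fiber of a generic projection $\pi:X\to\mathbb P^{n+1}$ contains a collinear subscheme of length $n+1$. If moreover $3\le n\le14$, then*
$$\operatorname{reg}(X)\le d-e+\binom{n-1}{2}.$$
*For threefolds in $\mathbb P^r$, $r\ge8$, this is the conjectured bound.*

*Proof.* The line spanned by such a subscheme would be $(n+1)$-secant to $X$ and would meet the center of projection. By the theorem, a general center of dimension $r-n-2$ misses $S_{n+1}(X)$. This proves the first assertion.

Now let $3\le n\le14$. A finite scheme of length $k$ imposes independent conditions on forms of degree $k-1$. Unless it is collinear, it also does so on forms of degree $k-2$. By Theorem 1.2 and the first assertion, every fiber imposes independent conditions in degree $n-1$.

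Consider pairs $(y,[\varphi])$, where $y\in\mathbb P^{n+1}$ and $\varphi$ is a nonzero linear functional on the ring of functions of $\pi^{-1}(y)$. Trivialize $\mathcal O(1)$ on the fiber by a coordinate not vanishing at $y$. The *level* of the pair is the least degree of a form not killed by $\varphi$. It is at most $n-1$.

Suppose a pair has level $j$ and its fiber has length $k$. The fiber imposes at least $j$ conditions on forms of degree $j-1$, so $[\varphi]$ moves in at most $k-j-1$ dimensions. By Theorem 1.2, the pairs of level $j$ form a set of dimension at most $(n+1-k)+(k-j-1)=n-j$.

For $n\ge4$, choose one general form of each degree $3,\dots,n-2$ and two of degree $n-1$. For $n=3$, choose none. When $3\le j\le n-1$, exactly $n+1-j$ of these forms have degree at least $j$. By a dimension count, no pair of level $j$ kills all of them. Pairs of level at most 2 do not kill all of $1,x_\alpha,x_\alpha x_\beta$.

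By Nakayama's lemma, the hypothesis of Proposition 1.3 holds, with
$$\sum_i(b_i-2)=\sum_{j=3}^{n-1}(n+1-j)=\binom{n-1}{2}-1 .\qquad ∎$$

**Example 4.2 (smoothness is necessary).** Let $n\ge2$ and $r\ge n+3$. Let $C\subset\mathbb P^{r+n-1}$ be a rational normal curve. Let $\Sigma_k$ be the closure of the union of the spans of $k$ points of $C$; it has dimension $2k-1$ for $k\le n+1$. For a general subspace $\mathbb P^r$, the section $X'=\Sigma_n\cap\mathbb P^r$ is irreducible and non-degenerate of dimension $n$.

A general point of $\Sigma_{n+1}\cap\mathbb P^r$ lies in the span of $n+1$ points of $C$. This span meets $\mathbb P^r$ in a line, which crosses the $n+1$ faces of the simplex in distinct smooth points of $X'$. So the $(n+1)$-secant lines to $X'$ sweep out at least the $(n+2)$-fold $\Sigma_{n+1}\cap\mathbb P^r$, although the codimension of $X'$ is arbitrary.

All of §2 applies to $X'$. The singular locus $\Sigma_{n-1}\cap\mathbb P^r$ has codimension two in $X'$ and is missed by a general line of the family. Hence no argument confined to a neighbourhood of a general secant line can prove the theorem.

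**Example 4.3 (codimension three occurs).** Take a general $\mathbb P^5$ of symmetric $4\times4$ matrices. The matrices of rank at most 2 form a smooth surface $X$ of degree 10, a projective model of a Reye congruence; compare [BE, Example 6.2].

For general $v\in\mathbb C^4$, the matrices killing $v$ form a line. The determinant of the induced form on $\mathbb C^4/\langle v\rangle$ is a cubic on this line, and its zeros are points of $X$. These trisecant lines sweep out the quartic fourfold $\{\det=0\}$. So the conclusion of the theorem cannot in general be strengthened to $e\le2$.
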